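\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsthm}
\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newreptheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}

\title[A Short Proof of Compactness for Length Functions]{A Short Proof of Compactness for the Length Functions of a Right-angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
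Vijayan proved that, for a right-angled Artin group with connected, triangle-free defining graph, the projectivized length functions of minimal actions on 2-dimensional CAT(0) rectangle complexes lie in a compact set. Her proof is a detailed study of minsets. Beyrer and Fioravanti later obtained a more general statement by passing to limiting actions on median spaces.

We give an elementary proof that needs neither minsets nor limiting actions. It combines the CAT(0) midpoint inequality with a pigeonhole argument on halfspaces, and it applies unchanged to every finitely generated group and every finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group (RAAG) $\AG$, which has one generator for each vertex and one relation $uv=vu$ for each edge $\{u,v\}$. Graphs without edges give the free groups, and many questions about RAAGs are modeled on that case.

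For a free group, a basic tool is the Outer Space of Culler and Vogtmann \cite{CV}, a space of actions on trees that can be studied through length functions. If $\alpha$ is an isometric action of a group $G$ on a metric space $X$, its \emph{length function} is
\[
l^\alpha(g)=\inf_{x\in X}d(x,gx).
\]
Conjugate elements have equal length, so $l^\alpha$ is a point of the product $\R^\Omega$, where $\Omega$ denotes the set of conjugacy classes of $G$. When it is nonzero, it determines a point of the projective space $\bbP^\Omega$, which carries the quotient topology from $\R^\Omega\setminus\{0\}$. Two theorems of Culler and Morgan \cite{CM} show that the resulting map from Outer Space to $\bbP^\Omega$ is injective and that its image lies in a compact set.

Both theorems have analogues when $\G$ is \emph{homogeneous of dimension 2}, meaning that it is connected, has an edge, and has no triangle. Trees are replaced by 2-dimensional CAT(0) rectangle complexes. An action of $\AG$ on such a complex by cellular isometries is called \emph{minimal} if it is proper and semisimple and the minsets of the $\Z^2$-subgroups cover the complex. For minimal actions, injectivity is due to Charney and Margolis \cite{ChM}, and compactness is the main theorem of Vijayan \cite{V}. Beyrer and Fioravanti \cite[Proposition B]{BeF}, working with $\ell^1$ lengths, extended compactness to all finitely generated groups and to complexes of any bounded dimension.

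Our aim is a short proof of Vijayan's theorem. The proof uses minimality only to know that $l^\alpha\neq 0$, so we state the result in its general form. All actions on rectangle complexes are by cellular isometries (called simplicial in \cite{V}).

\begin{reptheorem}{main}
Let $G$ be a finitely generated group and let $N\geq 1$. The nonzero length functions of actions of $G$ on CAT(0) rectangle complexes of dimension at most $N$ project into a compact subset of $\bbP^\Omega$.

In particular, if $\G$ is homogeneous of dimension 2, then the projectivized length functions of all minimal actions of $\AG$ on 2-dimensional CAT(0) rectangle complexes lie in a compact subset of $\bbP^\Omega$.
\end{reptheorem}

As in \cite{CM} and \cite{V}, the theorem follows once all lengths are bounded in terms of finitely many. Let $S$ be a finite, nonempty generating set of $G$. Let $D_n$ be the set of products of at most $n$ elements of $S$, and let $\|g\|$ be the least length of a word in $S\cup S^{-1}$ representing a conjugate of $g$.

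\begin{repproposition}{key}
Let $n=16N^3|S|^2$. Let $\alpha$ be an action of $G$ on a CAT(0) rectangle complex $X$ of dimension at most $N$, and put $M^\alpha=\max_{f\in D_n}l^\alpha(f)$. Then
\[
\inf_{x\in X}\max_{s\in S}d(x,sx)\leq n^2M^\alpha .
\]
Consequently $l^\alpha(g)\leq n^2M^\alpha\|g\|$ for every $g\in G$.
\end{repproposition}

Vijayan obtains her version of this bound by constructing a base point near the minsets of all the generators. This requires the Flat Torus and Flat Quadrilateral Theorems, a description of the bridges between minsets, and explicit axes for products of generators. Beyrer and Fioravanti instead combine the Bestvina--Paulin construction with Fioravanti's results on actions on finite rank median spaces \cite{F}. Each method gives something that ours does not. For minimal actions of 2-dimensional RAAGs, Vijayan needs only words of length at most $4$ and gets the constant $7\sqrt2$. Beyrer and Fioravanti realize the limit points by actions.

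Our proof compares two estimates for the distance that a word of length at most $n$ can move a point. Write $L$ for the left side of the displayed inequality in Proposition~\ref{key}. By the CAT(0) inequality, some such word moves the point by at least $\sqrt n\,L/2$. By counting halfspaces, no such word moves a nearly optimal point by more than a fixed multiple of $L$, plus a term controlled by the translation lengths of its subwords. When $n$ is large, the two estimates force one of those translation lengths to be comparable to $L$.

The first estimate is due to Breuillard and Fujiwara \cite[Section 1.2]{BrF}, who relate it to an argument of V.~Lafforgue. They also use it to find short hyperbolic elements, and they prove inequalities like Proposition~\ref{key} for trees and, with additive errors, for hyperbolic and symmetric spaces. The second estimate refines the pigeonhole argument by which Sageev finds a hyperbolic element in an action with unbounded orbits \cite[proof of Theorem 5.1]{S}; see \cite[Section 3]{F} for a version in median spaces. What we add is the quantitative form of that argument in Lemma~\ref{upper}, obtained by recording when a path first enters each halfspace, and the comparison of the two estimates. Both estimates are proved in full below.

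\section{Preliminaries}

We need one property of CAT(0) spaces, the midpoint inequality of Bruhat and Tits (see \cite[Chapter II.1]{BH}). If $m$ is the midpoint of the geodesic $[y,y']$ and $z$ is any point, then
\begin{equation}\label{midpoint}
\tfrac12 d(y,z)^2+\tfrac12 d(y',z)^2\ \geq\ d(m,z)^2+\tfrac14 d(y,y')^2 .
\end{equation}

A \emph{rectangle complex} is built like a cube complex, but its cells are Euclidean boxes $\prod_i[0,r_i]$. As in \cite{V}, the cells have finitely many shapes, and $d$ is the induced length metric. An \emph{automorphism}, or cellular isometry, is an isometry that permutes the cells. Let $X$ be a CAT(0) rectangle complex of dimension at most $N$.

Any given point $x\in X$ can be made a vertex by subdividing. Let $t_1,\dots,t_p$ be the coordinates of $x$ in a cell containing it. On every edge of $X$, mark the points whose distance from either endpoint is one of the $t_i$, and cut every cell along the resulting product grid. The marks on an edge are symmetric and depend only on its length. Hence the grids agree on common faces and are preserved by all automorphisms. The result is a rectangle complex with the same metric and dimension, and $x$ is one of its vertices.

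Giving every edge of $X$ length one does not change the links, so it produces a CAT(0) cube complex by Gromov's criterion \cite[Theorem II.5.20]{BH}. Thus the walls (hyperplanes) of $X$ have the following standard properties \cite[Section 4]{S}. Each wall is connected and separates $X$ into two components. Any two vertices are joined by an edge path that crosses each wall separating them once and crosses no other wall. Pairwise intersecting walls meet in a common cell, so there are at most $N$ of them.

A \emph{halfspace} $h$ is the set of vertices on one side of a wall. Its \emph{width} $w(h)$ is the common length of the edges crossing that wall, and for a set $A$ of halfspaces we put $w(A)=\sum_{h\in A}w(h)$. Automorphisms permute the halfspaces and preserve widths. For vertices $x$ and $y$, let
\[
H(x,y)=\{h : x\notin h,\ y\in h\},\qquad d_1(x,y)=w(H(x,y)).
\]
The set $H(x,y)$ is finite. We use walls only through two familiar facts.
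\begin{enumerate}
\item[(W1)] $d(x,y)\leq d_1(x,y)\leq \sqrt N\,d(x,y)$.
\item[(W2)] Among any $N+1$ distinct halfspaces in $H(x,y)$, one contains another.
\end{enumerate}
The first inequality in (W1) holds because $d_1(x,y)$ is the length of an edge path from $x$ to $y$. For the second, divide $[x,y]$ into segments lying in cells. The geodesic crosses the full width of each separating wall, and on each segment the absolute changes of the coordinates add up to at most $\sqrt N$ times the length. For (W2), suppose that neither of $h,h'\in H(x,y)$ contains the other. Then each side of the wall of $h$ meets each side of the wall of $h'$, so the two walls intersect. This cannot happen for all pairs among $N+1$ walls.

\section{Results}

In the three lemmas below, $G$ acts on a CAT(0) rectangle complex $X$ of dimension at most $N$, with length function $l$, and
\[
L=\inf_{x\in X}\max_{s\in S}d(x,sx).
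\]
We begin with the lower estimate, a form of the lemma of Breuillard and Fujiwara.

\begin{lemma}\label{lower}
For all $x,y\in X$ and $n\geq0$, some $g\in D_n$ satisfies $d(y,gx)^2\geq nL^2/4$.
\end{lemma}

\begin{proof}
We induct on $n$; for $n=0$ take $g=1$. Suppose the lemma holds for $n$. Choose $s\in S$ with $d(y,s^{-1}y)=d(sy,y)\geq L$, and let $m$ be the midpoint of $[y,s^{-1}y]$. There is a $g\in D_n$ with $d(m,gx)^2\geq nL^2/4$. Since $d(s^{-1}y,gx)=d(y,sgx)$, inequality \eqref{midpoint} gives
\[
\tfrac12 d(y,gx)^2+\tfrac12 d(y,sgx)^2\ \geq\ (n+1)L^2/4 .
\]
So one of the elements $g,sg\in D_{n+1}$ is as required.
\end{proof}

An automorphism that moves a halfspace strictly into itself has positive translation length. The next lemma is a weighted version of this well-known fact. For $f\in G$ and a vertex $y$, consider the set of halfspaces
\[
B(f,y)=\{h : fh\subset h \text{ and } y\in h\setminus fh\}.
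\]

\begin{lemma}\label{nested}
$w(B(f,y))\leq\sqrt N\,l(f)$.
\end{lemma}

\begin{proof}
Write $B=B(f,y)$. If $h\in B$, the halfspaces $f^kh$ decrease as $k\in\Z$ increases, so $y\in f^kh$ exactly when $k\leq0$. It follows that $f^kh\notin B$ for $k\neq0$, and that $f^kh\in H(y,f^my)$ for $1\leq k\leq m$. Thus $fB,\dots,f^mB$ are disjoint subsets of $H(y,f^my)$. By (W1) and the triangle inequality, for every $z\in X$,
\[
m\,w(B)\ \leq\ d_1(y,f^my)\ \leq\ \sqrt N\,\bigl(2d(y,z)+m\,d(z,fz)\bigr).
\]
Divide by $m$, let $m\to\infty$, and take the infimum over $z$.
\end{proof}

We now prove the upper estimate. Its essential feature is that the first term on the right does not grow with the length of the word.

\begin{lemma}\label{upper}
For every vertex $x$ and all $s_1,\dots,s_p\in S$,
\[
d_1(x,s_1\cdots s_px)\ \leq\ N\sum_{s\in S}d_1(x,sx)\ +\ \sqrt N\sum_{1\leq i<j\leq p}l(s_{i+1}\cdots s_j).
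\]
\end{lemma}

\begin{proof}
Put $g_i=s_1\cdots s_i$ and $x_i=g_ix$, so that $x_0=x$. Let
\[
A=H(x_0,x_p)\setminus\bigcup_{1\leq i<j\leq p}B(g_jg_i^{-1},x_i).
\]
The element $g_jg_i^{-1}$ is conjugate to $g_i^{-1}g_j=s_{i+1}\cdots s_j$. So by Lemma~\ref{nested}, the total width of the discarded halfspaces is at most the second term in the statement. It remains to bound $w(A)$ by the first term.

For $h\in A$, define the \emph{entry time} of $h$ to be the least $i$ with $x_i\in h$, and set $\phi(h)=g_i^{-1}h$. Here $1\leq i\leq p$ and $h\in H(x_{i-1},x_i)$, so $\phi(h)\in H(s_i^{-1}x,x)$. Thus $\phi$ is a width-preserving map from $A$ to $\bigcup_{s\in S}H(s^{-1}x,x)$, a set of total width at most $\sum_{s\in S}d_1(x,sx)$. It suffices to show that $\phi$ is at most $N$-to-one.

If it is not, then by (W2) there are halfspaces $h'\subsetneq h$ in $A$ with $\phi(h)=\phi(h')$. Let $i$ be the entry time of $h$ and $j$ that of $h'$, so that $h'=g_jg_i^{-1}h$. We have $i\leq j$ because $x_j\in h'\subset h$, and $i\neq j$ because $h\neq h'$. Hence $i<j$, and so $x_i\in h\setminus h'$. This says that $h\in B(g_jg_i^{-1},x_i)$, contradicting $h\in A$.
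\end{proof}

\begin{proposition}\label{key}
Let $n=16N^3|S|^2$. Let $\alpha$ be an action of $G$ on a CAT(0) rectangle complex $X$ of dimension at most $N$, and put $M^\alpha=\max_{f\in D_n}l^\alpha(f)$. Then
\[
\inf_{x\in X}\max_{s\in S}d(x,sx)\leq n^2M^\alpha .
\]
Consequently $l^\alpha(g)\leq n^2M^\alpha\|g\|$ for every $g\in G$.
\end{proposition}

\begin{proof}
Put $c=N^{3/2}|S|$, so that $\sqrt n/2=2c$. Take any $x\in X$, and subdivide so that $x$ is a vertex. By Lemma~\ref{lower} with $y=x$, some $g\in D_n$ satisfies $d(x,gx)\geq 2cL$. Lemma~\ref{upper} and (W1) then give
\[
2cL\ \leq\ d_1(x,gx)\ \leq\ c\,\max_{s\in S}d(x,sx)+\sqrt N\,n^2M^\alpha .
\]
The outer terms do not depend on the subdivision. Taking the infimum over $x$ gives $2cL\leq cL+\sqrt N\,n^2M^\alpha$. Since $c\geq\sqrt N$, we conclude that $L\leq n^2M^\alpha$.

By the triangle inequality, a word of length $k$ in $S\cup S^{-1}$ moves any point $x$ by at most $k\max_{s\in S}d(x,sx)$. As $l^\alpha$ is invariant under conjugation, $l^\alpha(g)\leq L\|g\|$ for all $g\in G$, and the second assertion follows.
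\end{proof}

The last step is the normalization of Culler and Morgan, which is also used in \cite{V}.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group and let $N\geq 1$. The nonzero length functions of actions of $G$ on CAT(0) rectangle complexes of dimension at most $N$ project into a compact subset of $\bbP^\Omega$.

In particular, if $\G$ is homogeneous of dimension 2, then the projectivized length functions of all minimal actions of $\AG$ on 2-dimensional CAT(0) rectangle complexes lie in a compact subset of $\bbP^\Omega$.
\end{theorem}

\begin{proof}
With $n$ as in Proposition~\ref{key}, let
\[
K=\Bigl\{\lambda\in\prod_{[g]\in\Omega}\bigl[0,\,n^2\|g\|\bigr]\ :\ \max_{f\in D_n}\lambda([f])=1\Bigr\}.
\]
Since $D_n$ is finite, $K$ is closed in a product of compact intervals, and so it is compact. It does not contain $0$, so it has a compact image in $\bbP^\Omega$. If $l^\alpha\neq0$, then Proposition~\ref{key} shows that $M^\alpha>0$ and that $l^\alpha/M^\alpha\in K$. This proves the first statement.

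For the second, we need only check that a minimal action $\alpha$ has $l^\alpha\neq0$. A vertex $v$ of $\G$ has infinite order in $\AG$, so by properness it fixes no point. By semisimplicity the infimum defining $l^\alpha(v)$ is attained. Hence $l^\alpha(v)>0$.
\end{proof}

\section{Future Directions}

It is natural to ask how short the words in Proposition~\ref{key} can be. Their length can at least be made independent of $S$, by means of Helly's theorem (compare its use for hyperbolic spaces in \cite{BrF}). This is not needed for Theorem~\ref{main}.

\begin{corollary}\label{uniform}
Proposition~\ref{key} remains true with $n=16N^3(N+1)^2$. For this $n$, if $G$ acts without a global fixed point on a CAT(0) cube complex of dimension at most $N$, then $D_n$ contains a hyperbolic element.
\end{corollary}

\begin{proof}
Compact subsets of $X$ have covering dimension at most $N$ (see \cite{K}). In a CAT(0) space with this property, a finite family of convex sets has a common point provided that every subfamily with at most $N+1$ members does \cite[Theorem 1.1]{I}. Let $r>n^2M^\alpha$. The sets $\{x: d(x,sx)\leq r\}$, for $s\in S$, are convex \cite[Proposition II.6.2]{BH}. Any $N+1$ or fewer of them meet, by Proposition~\ref{key} applied to the subgroup generated by the corresponding elements of $S$. So they all meet, and $L\leq r$. Thus $L\leq n^2M^\alpha$, and the bound on $l^\alpha(g)$ follows as before.

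If a finitely generated group acts on a finite-dimensional CAT(0) cube complex and each element fixes a point, then the group fixes a point (\cite[proof of Theorem 5.1]{S}, \cite[Theorem A]{LV}). Moreover, every automorphism of such a complex is semisimple \cite{B}. So an action without a global fixed point has $l^\alpha\neq0$. Then $M^\alpha>0$, and some element of $D_n$ is hyperbolic.
\end{proof}

Gupta, Jankiewicz and Ng \cite[Proposition 4.3]{GJN} proved that a pair of automorphisms with no common fixed point yields a hyperbolic word of uniformly bounded length in dimensions 2 and 3. They left higher dimensions open, and Corollary~\ref{uniform} covers these. We have not tried to optimize $n$. For trees, words of length 2 suffice \cite{BrF}, and it would be interesting to know whether a length linear in $N$ suffices in general.

\begin{thebibliography}{ChM}

\bibitem[BeF]{BeF} J.~Beyrer and E.~Fioravanti, \emph{Cross ratios on CAT(0) cube complexes and marked length-spectrum rigidity}, J. Lond. Math. Soc. (2) \textbf{104} (2021); arXiv:1903.02447.

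\bibitem[BrF]{BrF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier \textbf{71} (2021); arXiv:1804.00748.

\bibitem[B]{B} M.~R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem[BH]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-positive Curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[ChM]{ChM} R.~Charney and M.~Margolis, \emph{Length functions of 2-dimensional right-angled Artin groups}, Geom. Dedicata \textbf{166} (2013); arXiv:1103.5328.

\bibitem[CM]{CM} M.~Culler and J.~W. Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem[CV]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

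\bibitem[F]{F} E.~Fioravanti, \emph{The Tits alternative for finite rank median spaces}, Enseign. Math. \textbf{64} (2018); arXiv:1708.01215.

\bibitem[GJN]{GJN} R.~Gupta, K.~Jankiewicz and T.~Ng, \emph{Groups acting on CAT(0) cube complexes with uniform exponential growth}, Algebr. Geom. Topol. \textbf{23} (2023), 13--42.

\bibitem[I]{I} S.~Ivanov, \emph{On Helly's theorem in geodesic spaces}, Electron. Res. Announc. Math. Sci. \textbf{21} (2014); arXiv:1401.6654.

\bibitem[K]{K} B.~Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. \textbf{231} (1999), 409--456.

\bibitem[LV]{LV} N.~Leder and O.~Varghese, \emph{A note on locally elliptic actions on cube complexes}, Innov. Incidence Geom. \textbf{18} (2020); arXiv:1810.06927.

\bibitem[S]{S} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

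\bibitem[V]{V} A.~Vijayan, \emph{Compactifying the space of length functions of a right-angled Artin group}, preprint (2015), arXiv:1510.05729.

\end{thebibliography}

\end{document}
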